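\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{construct}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Reg}{R}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
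\newcommand{\Db}{\mathrm D^b}
\newcommand{\Dsg}{\mathrm D_{\mathrm{sg}}}
\newcommand{\sHom}{\underline{\Hom}}

\title{Non-commutative crepant resolutions and embedded deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Dao's obstructions to non-commutative crepant resolutions from hypersurfaces in regular local rings to hypersurfaces in arbitrary local rings. The results hold in every characteristic, including mixed characteristic, and apply to complete intersections of any codimension.
\end{abstract}

\maketitle

\section{Introduction}

All commutative rings in this paper are Noetherian. Van den Bergh \cite{V} proposed the following algebraic substitute for a crepant desingularization.

\begin{dfn}
A non-zero reflexive module $M$ over a Gorenstein normal local domain $R$ \emph{gives a non-commutative crepant resolution} (NCCR) if $\End_R(M)$ is maximal Cohen--Macaulay (MCM) over $R$ and has finite global dimension.
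\end{dfn}

The basic obstructions are due to Dao \cite[Theorem 3.1]{Da1}. Suppose that $R$ is singular but regular in codimension $2$, and that $\hat R\cong S/(f)$ with $S$ an equicharacteristic or unramified regular local ring. He showed that there is no NCCR if $R$ has dimension $3$ and is $\QQ$-factorial (that is, $\Cl(R)$ is torsion), or if $R$ is an isolated singularity of even dimension at least $4$. In \cite{Da2} he extended the first statement to all regular $S$, and asked whether the freeness criterion behind it holds over complete intersections. The second statement holds for isolated complete intersection singularities of any dimension at least $4$, by a theorem of \v Cesnavi\v cius \cite[Theorem 2.3]{Ce}.

We show that in both statements $S$ can be any local ring. Write $(\Reg_n)$ for regularity in codimension $n$. We say that $R$ \emph{has an embedded deformation} if $\hat R\cong S/(f)$, where $(S,\n)$ is a local ring and $f\in\n^2$ is a non-zerodivisor. Such a ring is singular, and every singular complete intersection is of this form. Our main result is:

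\begin{thm}\label{main}
Let $R$ be a Gorenstein normal local domain which satisfies $(\Reg_2)$ and has an embedded deformation. Then $R$ has no NCCR in each of the following cases.
\begin{enumerate}
\item $\dim R=3$ and $R$ is $\QQ$-factorial.
\item $R$ satisfies $(\Reg_3)$; for example, $R$ is an isolated singularity of dimension at least $4$.
\item $R$ is $\QQ$-factorial and $R_\p$ is a complete intersection for every prime $\p$ of height $3$.
\end{enumerate}
\end{thm}

Nothing is assumed about the characteristic, the residue field or excellence. For complete intersections we obtain a purity statement.

\begin{cor}\label{purity}
Let $R$ be a normal local complete intersection with an NCCR, and let $\p$ be minimal among the primes at which $R$ is singular. Then either $\p$ has height $2$, or $\p$ has height $3$ and $R_\p$ is not $\QQ$-factorial. In particular, a $\QQ$-factorial local complete intersection satisfying $(\Reg_2)$ has an NCCR if and only if it is regular.
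\end{cor}

Both alternatives occur, as Kleinian singularities and the node $xy=zw$ show. One would like to unify the three cases of Theorem \ref{main} by deleting the complete intersection hypothesis from (3). This is not possible:

\begin{thm}\label{counter}
For every $d\geq7$ and every field $k$ of characteristic different from $2$, there is a $\QQ$-factorial Gorenstein normal local domain of dimension $d$, essentially of finite type over $k$, which satisfies $(\Reg_2)$, has an embedded deformation, and has an NCCR.
\end{thm}

We do not know whether such rings exist in dimensions $4$, $5$ and $6$. The third assertion of Dao's theorem, a sufficient condition for finite global dimension, is not considered here.

In Section \ref{prelim} we prove part (2) of Theorem \ref{main}, and reduce part (1) to complete intersections of codimension at most $2$. Section \ref{euler} constructs a rational Euler form over four-dimensional hypersurfaces of finite Cohen--Macaulay type. In Section \ref{three} we show that an NCCR of a three-dimensional complete intersection forces the generic hypersurface containing it to have finite Cohen--Macaulay type. The Euler form then takes the place of Hochster's theta function in Dao's argument. Section \ref{example} proves Theorem \ref{counter}.

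\section{Embedded deformations and NCCR}\label{prelim}

Modules are finitely generated unless they are terms of a \v Cech complex, and $\ell$ denotes length. We write $\add M$ for the summands of finite sums of copies of $M$. For a local ring $(R,\m)$ put $R(t)=R[t]_{\m R[t]}$.

The singularity category $\Dsg(R)$ is the quotient of the bounded derived category $\Db(R)$ by the perfect complexes. When $R$ is Gorenstein, it is equivalent to the stable category of MCM modules, and the map
\begin{equation}\label{tate}
\Ext^i_R(X,Y)\to\Hom_{\Dsg(R)}(X,Y[i])
\end{equation}
is bijective for $i\gg0$. If $X,Y$ are modules, it is bijective for $i>\dim R-\depth X$ and surjective for $i=\dim R-\depth X$; see \cite{Bu}. When $R$ is an isolated singularity, the residue field generates $\Dsg(R)$ as a thick subcategory \cite[Proposition A.2]{KMV}.

We collect some known facts.

\begin{lem}\label{basic}
Suppose that $M$ gives an NCCR of $R$.
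\begin{enumerate}
\item $M_\p$ gives an NCCR of $R_\p$ for each prime $\p$, and is free if $R_\p$ is regular.
\item Let $R'$ be $\hat R$, $R(t)$ or the completion of $R(t)$. Then $\End_{R'}(M\otimes R')$ is MCM and has finite global dimension. If $R$ is an isolated singularity, so is $R'$.
\item Assume that $\dim R=3$ and that $R$ satisfies $(\Reg_2)$. Then some MCM module $T$ with $R\in\add T$ gives an NCCR. For any such $T$ we have $\Ext^1_R(T,T)=0$, and every MCM module $Z$ has a resolution $0\to T_1\to T_0\to Z\to0$ with $T_0,T_1\in\add T$.
\end{enumerate}
\end{lem}

\begin{proof}
Finiteness of the global dimension of a module-finite algebra survives central localization, adjoining a variable and completion. Over a regular local ring, a reflexive module with free endomorphism ring is free \cite[Theorem 4.4]{AG}. This gives (1) and the first claim of (2). If $R$ is an isolated singularity, then $M\otimes R'$ is free at each non-maximal prime $\mathfrak q$. So a matrix ring over $R'_{\mathfrak q}$ has finite global dimension, and $R'_{\mathfrak q}$ is regular.

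In (3), the existence of $T$ is \cite[Theorem 1.11]{IW}, and the vanishing of $\Ext^1$ is \cite[Lemma 2.3]{Da1}. The module $\Hom_R(T,Z)$ has depth at least $2$. By the Auslander--Buchsbaum formula for NCCRs \cite[Proposition 2.3]{IR}, its projective dimension over $\End_R(T)$ is at most $1$. Since $R\in\add T$, a projective resolution of length $1$ comes from an exact sequence of the stated form.
\end{proof}

The next proof begins by lifting a vector bundle on an open set, as in \cite{Ce}; liftings of NCCRs also appear in \cite[Section 4]{Da1}. We only lift to first order, so no algebraization and no induction on the codimension are needed.

\begin{prop}\label{R3}
A Gorenstein normal local domain which satisfies $(\Reg_3)$ and has an embedded deformation has no NCCR.
\end{prop}

\begin{proof}
Suppose that $M$ gives an NCCR, and write $\hat R=S/(f)$ with $f\in\n^2$ a non-zerodivisor. Put $A=\End_{\hat R}(\hat M)$. Let $U\subset\Spec\hat R$ be the locus where $\hat M$ is free, and $\mathcal M$ the corresponding bundle. By Lemma \ref{basic}, the complement of $U$ has codimension at least $4$. As $A$ is MCM,
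\[
H^0(U,\mathcal End\,\mathcal M)=A,\qquad H^1(U,\mathcal End\,\mathcal M)=H^2(U,\mathcal End\,\mathcal M)=0 .
\]
Let $U_2\subset\Spec S/(f^2)$ be the open subscheme with the same points as $U$. The ideal of $U$ in $U_2$ is isomorphic to $\cO_U$. The vanishing of $H^2$ therefore allows us to lift $\mathcal M$ to a bundle $\mathcal M_2$ on $U_2$. Set $A_2=H^0(U_2,\mathcal End\,\mathcal M_2)$. The vanishing of $H^1$ gives an exact sequence $0\to A\to A_2\to A\to0$, in which the composite $A_2\to A\to A_2$ is multiplication by $f$. Thus
\[
A_2/fA_2=A,\qquad (0:_{A_2}f)=fA_2 .
\]

Write $f=\sum_{i=1}^s a_ib_i$ with $a_i,b_i\in\n$. On the exterior algebra over $S$ with generators $\xi_1,\dots,\xi_s$, let $\partial_i$ be the contraction dual to $\xi_i$. Then $\delta=\sum(a_i\partial_i+b_i\xi_i)$ is a square matrix of size $r=2^s$, with entries in $\n$, and $\delta^2=f$. We claim that
\[
\cdots\to A^r\xrightarrow{\delta}A^r\xrightarrow{\delta}A^r\to\cdots
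\]
is exact. Indeed, if $v,w\in A_2^r$ and $\delta v=fw$, then $fv=f\delta w$, so $v\equiv\delta w$ modulo $f$. It follows that $\Ext^i_A(\coker\delta,A/\n A)\neq0$ for all $i$. This contradicts Lemma \ref{basic}(2).
\end{proof}

For dimension $3$ we need a bound on the multiplicity. For varieties in characteristic $0$, the following lemma is a consequence of the rationality theorem of Stafford and Van den Bergh \cite{SV} and the Brian\c con--Skoda theorem of Lipman and Teissier \cite{LT}. We give a direct proof. It uses a splitting in the spirit of Kov\'acs \cite{Ko}, followed by the argument of \cite{LT}.

\begin{lem}\label{BS}
Suppose that $(R,\m)$ has an NCCR and $d=\dim R\geq2$. If $J=(x_1,\dots,x_d)$ is a reduction of $\m$, then $\m^d\subset J$.
\end{lem}

\begin{proof}
Let $A=\End_R(M)$ be an NCCR and $K$ the fraction field of $R$. Let $\pi:Y\to\Spec R$ be the blow-up of $\m$, with exceptional divisor $E$. The charts $Y_i$ attached to the $x_i$ cover $Y$. Let $C$ and $D$ be the \v Cech complexes of $\cO_Y$ and $\pi^*M$ for this cover. Since $D$ is a bounded complex of $A$-modules with finitely generated cohomology, there is a quasi-isomorphism $P\to D$ from a bounded complex of finitely generated projective $A$-modules. The cup product gives $R$-linear maps of complexes
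\[
C\to\Hom_A(P,D)\xleftarrow{\ \simeq\ }\Hom_A(P,P),
\]
under which $1$ corresponds to the identity of $P$.

We have $P^i\otimes K\cong(M\otimes K)^{n_i}$ for some $n_i$, so an endomorphism of $P^i$ determines an $n_i\times n_i$ matrix over $K$. Its trace is integral over $R$, hence lies in $R$. The alternating sum of these traces is a map of complexes $\Hom_A(P,P)\to R$. It sends the identity to $\sum(-1)^in_i$, which is $1$ because $P\otimes K\simeq M\otimes K$. So $R\to C$ has a left inverse in the derived category, and $H^d_\m(R)\to H^d_E(Y,\cO_Y)$ is injective.

If $z\in\m^d$, then $z/(x_1\cdots x_d)$ is regular on $\bigcap Y_i$. Its class in $H^{d-1}(Y\setminus E,\cO_Y)=H^d_\m(R)$ thus comes from $H^{d-1}(Y,\cO_Y)$, and so maps to zero in $H^d_E(Y,\cO_Y)$. Hence this class is zero. As the $x_i$ form a regular sequence, $z\in J$.
\end{proof}

\begin{cor}\label{codim}
If $R$ has dimension $3$, an embedded deformation and an NCCR, then $R$ is a complete intersection of codimension at most $2$.
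\end{cor}

\begin{proof}
Put $c=\edim R-3$, and let $J$ be a minimal reduction of the maximal ideal of $R(t)$. The Artinian Gorenstein ring $R(t)/J$ has embedding dimension $c$, and the cube of its maximal ideal is zero by Lemma \ref{BS}. Therefore $e(R)=\ell(R(t)/J)\leq c+2$.

Write $\hat R=S/(f)$ with $f\in\n^2$ a non-zerodivisor. Then $S$ is Cohen--Macaulay of dimension $4$ and embedding dimension $c+3$, so $e(S)\geq c$ by Abhyankar's inequality. Also $e(R)\geq2e(S)$ by \cite[Theorem 14.9]{Ma}. Thus $c\leq2$. By a theorem of Serre, a Gorenstein ring of codimension at most $2$ is a complete intersection.
\end{proof}

\section{An Euler form over hypersurfaces of finite Cohen--Macaulay type}\label{euler}

In this section $Q$ is a complete local hypersurface of dimension $4$ with an isolated singularity. We assume that it has only finitely many non-free indecomposable MCM modules $Y_1,\dots,Y_r$ up to isomorphism. The regular case $r=0$ is allowed. Put $\cD=\Dsg(Q)$ and $h(X,Y)=\ell\Hom_\cD(X,Y)$. Recall that $[2]\cong\mathrm{id}$ on $\cD$ \cite{Ei}.

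Let $V$ be the $\QQ$-vector space with basis $Y_1,\dots,Y_r$. An object $X$ of $\cD$ has a class $\sum m_j(X)Y_j$ in $V$, where $m_j(X)$ is the multiplicity of $Y_j$ as a summand. We denote this class by $X$ too, and extend $h$ bilinearly to $V$. For a triangle $\sigma:X_1\to X_2\to X_3\to X_1[1]$ in $\cD$, put $|\sigma|=X_1-X_2+X_3\in V$ and
\begin{align*}
g_\sigma(Y)&=\ell\coker\big(\Hom_\cD(Y,X_2)\to\Hom_\cD(Y,X_3)\big),\\
g^\sigma(Y)&=\ell\coker\big(\Hom_\cD(X_2,Y)\to\Hom_\cD(X_1,Y)\big).
\end{align*}

The form $\rho$ below is essentially the inverse of the Cartan matrix of the Auslander--Reiten quiver. It serves as the value of the divergent tail of an Euler characteristic.

\begin{prop}\label{rho}
The group $K_0(\cD)$ is torsion. There is a bilinear form $\rho:V\times V\to\QQ$ such that, for all objects $X,Y$ and all triangles $\sigma$:
\begin{enumerate}
\item $\rho(Y,|\sigma|)=g_\sigma(Y)$ and $\rho(|\sigma|,Y)=g^\sigma(Y)$;
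\item $0\leq\rho(X,Y)\leq h(X,Y)=h(X,Y[1])$.
\end{enumerate}
\end{prop}

\begin{proof}
Almost split sequences of MCM modules exist, and the translation is $\Omega^{2-\dim Q}=\Omega^{-2}$; see \cite[Chapter 13]{LW}. So they have the form
\[
0\to Y_j\to E_j\to Y_j\to0 .
\]
Put $\alpha_j=2Y_j-E_j\in V$, and let $d_j$ be the length of $\End_Q(Y_j)$ modulo its radical. For the $j$th almost split triangle, both $g_\sigma(Y)$ and $g^\sigma(Y)$ equal $d_jm_j(Y)$. We first recall the relations of Butler \cite{But} and Auslander--Reiten \cite{AR}, in the form
\begin{equation}\label{butler}
|\sigma|=\sum_j\frac{g_\sigma(Y_j)}{d_j}\,\alpha_j=\sum_j\frac{g^\sigma(Y_j)}{d_j}\,\alpha_j .
\end{equation}
To see this, represent $\sigma$ by a short exact sequence of MCM modules, and put $L=Q\oplus\bigoplus Y_j$. Applying $\Hom_Q(L,-)$ gives a projective resolution of an $\End_Q(L)$-module of finite length. Its composition factors are the simple modules attached to the $Y_j$, with multiplicities $g_\sigma(Y_j)/d_j$. These simple modules are resolved by the almost split sequences. Comparing classes in the Grothendieck group of projective modules gives the first equality. The second follows in the same way from $\Hom_Q(-,L)$.

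The long exact sequence of a triangle gives $h(X,|\sigma|)=g_\sigma(X)+g_\sigma(X[1])$. In particular,
\begin{equation}\label{halpha}
h(X,\alpha_j)=d_j\big(m_j(X)+m_j(X[1])\big).
\end{equation}
Thus the linear form $v=h(\bigoplus Y_i,-)$ is positive on every $Y_j$ and on every $\alpha_j$.

We claim that a linear form $\lambda$ which is non-negative on all $\alpha_j$ is non-negative on all $Y_j$. If not, choose the least $s>0$ such that $\mu=\lambda+sv$ is non-negative on all $Y_i$. Then $\mu(Y_j)=0$ for some $j$, so $\mu(\alpha_j)=-\mu(E_j)\leq0$. This contradicts $\mu(\alpha_j)\geq sv(\alpha_j)>0$.

Applying the claim to $\pm\lambda$, we see that a form vanishing on all $\alpha_j$ is zero. Hence the $\alpha_j$ are a basis of $V$, and $K_0(\cD)$ is torsion. Define $\rho$ by $\rho(Y_i,\alpha_j)=d_j\delta_{ij}$. The claim shows that $\rho(X,Y)\geq0$ for objects $X,Y$. By \eqref{halpha} we have $h(X,Y)=\rho(X,Y)+\rho(X[1],Y)$, which proves (2).

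The first formula in (1) follows from \eqref{butler}, which also shows that $g_\sigma=g^\sigma$. It remains to check that $\rho$ is symmetric. We have
\[
\rho(\alpha_i,\alpha_j)=2d_j\delta_{ij}-d_jm_j(E_i).
\]
Both $d_jm_j(E_i)$ and $d_im_i(E_j)$ equal the length of the module of irreducible maps from $Y_j$ to $Y_i$, since $E_i\to Y_i$ and $Y_j\to E_j$ are minimal almost split maps. So $\rho$ is symmetric.
\end{proof}

\begin{dfn}
For $X,Y\in\Db(Q)$ whose supports meet at most in the closed point, put
\[
\langle X,Y\rangle=\sum_{i\leq2n}(-1)^i\ell\Ext^i_Q(X,Y)-\rho(X,Y),\qquad n\gg0 .
\]
\end{dfn}

This is independent of $n$ by \eqref{tate} and Proposition \ref{rho}(2). It is additive on triangles in each variable. Indeed, for a triangle $\sigma$ in the second variable, the truncated sum fails to be additive by the length of the cokernel in degree $2n$, which is $g_\sigma(X)$. By Proposition \ref{rho}(1), the term $\rho$ cancels this defect. In the first variable the defect is $g^\sigma(Y)$, and it is cancelled in the same way.

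\begin{prop}\label{vanish}
Let $X,Y$ be $Q$-modules with $X\otimes Y$ of finite length. If $\dim X\leq2$ and $\dim Y\leq1$, then $\langle X,Y\rangle=0$.
\end{prop}

\begin{proof}
We may assume $X\neq0$. Put $Z=\Supp X$. Let $\Db_Z$ be the category of complexes in $\Db(Q)$ supported on $Z$, and $\mathcal P_Z$ its subcategory of perfect complexes.

First we show that $\langle K,Y\rangle=0$ for $K\in\mathcal P_Z$, by the determinant argument of Foxby \cite{Fo}. Take $K$ to be a bounded complex of free modules with chosen bases. Then $\langle K,Y\rangle$ is the Euler characteristic of $K^*\otimes Y$. It vanishes if $Y$ has finite length, since $K$ is generically exact. By additivity we may therefore assume that $Y$ is the normalization of $Q/\p$, where $\dim Q/\p=1$ and $\p\notin Z$. This is a discrete valuation ring, and the Euler characteristic is a multiple of the valuation of the determinant of the generically exact complex $K^*\otimes Y$. That determinant is the image of the determinant of $K^*$, which is an invertible function on $\Spec Q\setminus Z$. Since $Q$ is normal and $Z$ has codimension at least $2$, this function is a unit of $Q$. So the valuation is zero.

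Thus $\langle-,Y\rangle$ defines a homomorphism $K_0(\Db_Z/\mathcal P_Z)\to\QQ$. It suffices to show that its source is torsion. A map from a perfect complex to an object of $\Db_Z$ is killed by a power of the ideal of $Z$. Hence it factors through an object of $\mathcal P_Z$, obtained by tensoring with a Koszul complex. It follows, as in \cite{Or}, that $\Db_Z/\mathcal P_Z\to\cD$ is fully faithful. The image contains the residue field, so every object of $\cD$ is a summand of an object in the image. By Thomason's theorem \cite[Corollary 2.3]{Th}, the inclusion of such a triangulated subcategory is injective on $K_0$. Now apply Proposition \ref{rho}.
\end{proof}

\section{NCCR over complete intersections of dimension three}\label{three}

The goal of this section is the following theorem. It answers the question in \cite[Section 4]{Da2} for $(\Reg_2)$ rings which have an NCCR.

\begin{thm}\label{free}
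Let $R$ be a local complete intersection of dimension $3$ which satisfies $(\Reg_2)$ and has an NCCR. Let $M$ be a reflexive $R$-module whose determinant is torsion in $\Cl(R)$. If $\Ext^1_R(M,M)=0$, then $M$ is free.
\end{thm}

By Lemma \ref{basic}(2) we may assume that $R$ is complete, and we do so until the theorem is proved. Fix $T$ as in Lemma \ref{basic}(3).

\begin{construct}\label{generic}
By Corollary \ref{codim} we can write $R=P/(f_1,f_2)$, where $P$ is a complete regular local ring of dimension $5$ and $f_1,f_2$ is a regular sequence. We do not require the $f_i$ to lie in the square of the maximal ideal. Put $g=f_2+tf_1$, let $Q$ be the completion of $P(t)/(g)$, and let $R'=Q/(f_1)$. Then $R'$ is the completion of $R(t)$, so it is an isolated singularity.

The ring $P(t)/(g)$ is regular at primes not containing $f_1$, because $P[t]/(g)$ becomes $P[1/f_1]$ after inverting $f_1$. It is regular at non-maximal primes containing $f_1$, because $R(t)$ is. As it is excellent, $Q$ is a four-dimensional hypersurface with an isolated singularity.

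For $X\in\Db(R)$ write $X'=X\otimes_RR'$. This base change is flat and preserves lengths. Viewing $X'$ over $Q$ gives an exact functor
\[
F:\Db(R)\to\cD=\Dsg(Q).
\]

We use standard properties of cohomology operators; see \cite{Ei,AS}. The elements $f_1,f_2$ define central operators $\chi_1,\chi_2$ of degree $2$ on $\Db(R)$, and $\Ext^*_R(X,Y)$ is finitely generated over $R[\chi_1,\chi_2]$. Over $R'$, the operators attached to the generators $f_1,g$ are
\[
\chi=\chi_1-t\chi_2\quad\text{and}\quad\chi_2 .
\]
Restriction to $Q$ takes $\chi$ to zero. It takes $\chi_2$ to the operator $u$ of the hypersurface $Q$, which is invertible in $\cD$. Finally, up to sign there is a triangle
\begin{equation}\label{triangle}
R'\otimes^{\mathbf L}_QX'\xrightarrow{\ \varepsilon\ }X'\xrightarrow{\ \chi\ }X'[2]\to ,
\end{equation}
where $\varepsilon$ is the counit of adjunction. It yields the change of rings sequence
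\begin{equation}\label{les}
\cdots\to\Ext^{i-2}_{R'}(X',Y')\xrightarrow{\chi}\Ext^i_{R'}(X',Y')\to\Ext^i_Q(X',Y')\to\Ext^{i-1}_{R'}(X',Y')\to\cdots
\end{equation}
\end{construct}

\begin{lem}\label{inj}
For $X,Y\in\Db(R)$ and $i\gg0$, the operator $\chi$ is injective on $\Ext^i_{R'}(X',Y')$. Hence \eqref{les} breaks into short exact sequences in high degrees.
\end{lem}

\begin{proof}
Put $E=\Ext^*_R(X,Y)$. Suppose that $\chi$ kills $\sum_{j=0}^Nt^jv_j\in E^i[t]$. Then $\chi_1v_0=0$, $\chi_1v_j=\chi_2v_{j-1}$ for $1\leq j\leq N$, and $\chi_2v_N=0$. So every $v_j$ is killed by powers of both $\chi_1$ and $\chi_2$. The submodule of $E$ formed by such elements is finitely generated, hence vanishes in high degrees. Thus $\chi$ is injective on $E^i[t]$ for $i\gg0$. Now use that $R'$ is flat over $R[t]$.
\end{proof}

The next proposition is an obstruction to NCCRs which does not involve the class group. Its first step is a variant of the ghost argument for Koszul objects in \cite{BIKO}.

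\begin{prop}\label{finite}
The ring $Q$ has finite Cohen--Macaulay type.
\end{prop}

\begin{proof}
We first show that $FX\in\add(FT[1])$ for each $X\in\Db(R)$. Put $Z=R'\otimes^{\mathbf L}_QX'$. Both $R'\otimes^{\mathbf L}_Q-$ and restriction to $Q$ induce functors on singularity categories. Since $[2]\cong\mathrm{id}$ on $\cD$, we have $Z\cong Z[2]$ in $\Dsg(R')$. By Lemma \ref{basic}, applied to $R'$ and $T'$, there are therefore triangles
\[
T_0[-2n]\to Z\to T_1[1-2n]\to
\]
in $\Dsg(R')$ for all $n$, with $T_0,T_1\in\add T'$. For $n\gg0$, the composite of the first map with $\varepsilon$ is an element of $\Ext^{2n}_{R'}(T_0,X')$. It is killed by $\chi$, by \eqref{triangle}, so it is zero by Lemma \ref{inj}. Hence $\varepsilon$ factors through $T_1[1-2n]$. But over $Q$ the counit $\varepsilon$ is a split epimorphism. So $FX$ is a summand of $T_1[1]$ in $\cD$, as claimed.

Next we show that the essential image of $F$ is closed under cones. Let $\varphi:FX\to FY$ be a morphism in $\cD$. For $n\gg0$, the module $\Ext^{2n}_R(X,Y)$ has finite length. By Lemma \ref{inj} and \eqref{tate}, the map
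\[
\Ext^{2n}_R(X,Y)\otimes_RR(t)=\Ext^{2n}_{R'}(X',Y')\to\Hom_\cD(FX,FY[2n])
\]
is onto. Clearing denominators, we find a unit $w$ of $Q$ and elements $\beta_j\in\Ext^{2n}_R(X,Y)$ with $wu^n\varphi=\sum_{j=0}^Nt^jF(\beta_j)$. In $\cD$ the operators $\chi_1$ and $\chi_2$ become $tu$ and $u$. Thus
\[
wu^{n+N}\varphi=F\Big(\sum_{j=0}^N\chi_1^j\chi_2^{N-j}\beta_j\Big).
\]
As $w$ and $u$ are invertible, the cone of $\varphi$ lies in the essential image of $F$.

It follows that $\add(FT[1])$, which consists of the summands of objects in this image, is a thick subcategory. It contains the residue field of $Q$, so it is all of $\cD$. The Krull--Schmidt property of $\cD$ finishes the proof.
\end{proof}

The results of Section \ref{euler} now apply to $Q$. For $R$-modules $M,N$ put $e_i(M,N)=\ell\Ext^i_R(M,N)$, which is finite for $i>3$. Define
\[
\theta(M,N)=e_{2n}(M,N)-e_{2n-1}(M,N)-\rho(FM,FN),\qquad n\gg0 .
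\]
By Lemma \ref{inj} and Proposition \ref{rho}(2) we have $e_i-e_{i-2}=h(FM,FN)$ for all $i\gg0$. So $\theta$ does not depend on $n$. When $Q$ is regular, $\theta$ is the $\Ext$ version of Hochster's function \cite{Ho}, and part (3) below corresponds to \cite[Proposition 3.1]{Da2}.

\begin{lem}\label{theta}
\begin{enumerate}
\item $\theta$ is additive on short exact sequences in each variable.
\item If $M\otimes N$ has finite length, then $\theta(M,N)=\langle M',N'\rangle$.
\item If $M,N$ are reflexive and $\det N$ is torsion, then $\theta(M,N)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider $0\to N_1\to N_2\to N_3\to0$, and let $\sigma$ be the induced triangle in $\cD$. Let $c_i$ be the length of the image of the connecting map $\Ext^i_R(M,N_3)\to\Ext^{i+1}_R(M,N_1)$. Then
\[
e_i(M,N_1)-e_i(M,N_2)+e_i(M,N_3)=c_i+c_{i-1}.
\]
So $e_{2n}-e_{2n-1}$ fails to be additive by $c_{2n}-c_{2n-2}$. By Lemma \ref{inj}, in high degrees $\chi$ embeds the long exact sequence over $R'$ into itself, and the quotient is the long exact sequence over $Q$. A short exact sequence of exact complexes induces short exact sequences on the images of the differentials. Hence $c_{2n}-c_{2n-2}$ is the length of the image of the connecting map over $Q$ in degree $2n$. This is $g_\sigma(FM)$, which is also the defect of $\rho$. The proof for the first variable is the same, with $g^\sigma$ in place of $g_\sigma$.

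(2) All terms of \eqref{les} have finite length. For $n\gg0$ we can end the sequence with $\Ext^{2n}_Q(M',N')\to0$. Taking the alternating sum of lengths gives
\[
\sum_{i\leq2n}(-1)^i\ell\Ext^i_Q(M',N')=\sum_{i\leq2n}(-1)^i(e_i-e_{i-2})=e_{2n}-e_{2n-1}.
\]

(3) Since $R$ is Gorenstein and $FR=0$, we have $\theta(R,-)=\theta(-,R)=0$. The Grothendieck group of $R$-modules, modulo the classes of modules of dimension at most $1$, is isomorphic to $\mathbb Z\oplus\Cl(R)$ through rank and determinant. So it suffices to show that $\theta(M,R/\p)=0$ when $\dim R/\p\leq1$.

Choose a free submodule $G\subset M$ of full rank. If $\p$ is not maximal, then $M_\p$ is free, and we choose $G$ with $G_\p=M_\p$. The module $X=M/G$ has dimension at most $2$, and $X\otimes R/\p$ has finite length. By (1), (2) and Proposition \ref{vanish},
\[
\theta(M,R/\p)=\theta(X,R/\p)=\langle X',(R/\p)'\rangle=0 .\qedhere
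\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Write $e_i=e_i(M,M)$, $q_i=\ell\Ext^i_Q(M',M')$ and $h=h(FM,FM)$. As $M$ is free on the punctured spectrum, $e_i$ is finite for $i\geq1$ and $q_i$ is finite for $i\geq2$. Since $\depth M'\geq2$, the properties of \eqref{tate} give $q_2\geq h$, and $q_i=h$ for $i\geq3$.

Let $I$ be the image of $\chi:\Hom_{R'}(M',M')\to\Ext^2_{R'}(M',M')$. For $n\gg0$, \eqref{les} gives an exact sequence of modules of finite length
\[
0\to I\to\Ext^2_{R'}\to\Ext^2_Q\to\Ext^1_{R'}\to\Ext^3_{R'}\to\cdots\to\Ext^{2n}_{R'}\to\Ext^{2n}_Q\to0 ,
\]
where we omit the arguments $(M',M')$. Counting lengths, we get
\[
e_{2n}-e_{2n-1}=\ell(I)-e_1+\sum_{i=2}^{2n}(-1)^iq_i=\ell(I)+q_2 .
\]
By Lemma \ref{theta}(3) and Proposition \ref{rho}(2),
\[
0=\theta(M,M)=\ell(I)+q_2-\rho(FM,FM)\geq\ell(I).
\]
So $\chi$ kills the identity of $M'$, and hence all of $\Ext^*_{R'}(M',M')$. Lemma \ref{inj} now shows that $\Ext^i_R(M,M)=0$ for $i\gg0$. Thus $\chi_1$ and $\chi_2$ act nilpotently on $\Ext^*_R(M,R/\m)$. By finite generation, $M$ has finite projective dimension, which is at most $1$ because $\depth M\geq2$. If it were $1$, then $\Ext^1_R(M,M)$ would be non-zero by Nakayama's lemma.
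\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) is Proposition \ref{R3}. In case (1), suppose that $R$ has an NCCR. Then $R$ is a complete intersection by Corollary \ref{codim}. Choose $T$ over $R$ itself, as in Lemma \ref{basic}(3). Its determinant is torsion, so $T$ is free by Theorem \ref{free}. Then $R$ has finite global dimension, which is absurd.

In case (3), suppose again that $R$ has an NCCR, and let $\p$ have height $3$. Then $R_\p$ is a $\QQ$-factorial complete intersection with an NCCR. By (1) it has no embedded deformation, so it is regular. Thus $R$ satisfies $(\Reg_3)$, contradicting (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{purity}]
The ring $R_\p$ is an isolated complete intersection singularity with an NCCR. It is normal and singular, so its dimension is at least $2$. Parts (2) and (1) of Theorem \ref{main} exclude dimension at least $4$ and the $\QQ$-factorial case in dimension $3$. The last assertion follows because $\Cl(R)\to\Cl(R_\p)$ is onto, and a regular local ring is its own NCCR.
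\end{proof}

\section{An embedded deformation with an NCCR}\label{example}

We now prove Theorem \ref{counter}. Adjoining a variable and localizing at the origin preserves all the required properties, so it is enough to treat $d=7$. Let $P$ be the localization of $k[x_1,\dots,x_4,a_1,\dots,a_4]$ at the origin, and put
\[
q=a_1x_1^2+a_2x_2^2+a_3x_3^2+a_4x_4^2,\qquad B=P/(q).
\]
Let $G=\{\pm1\}$ act by changing the signs of the $x_i$ and fixing the $a_i$. Put $S=P^G$ and $R=B^G=S/(q)$.

\begin{lem}
The ring $R$ is a $\QQ$-factorial Gorenstein normal local domain of dimension $7$. It satisfies $(\Reg_2)$ and has an embedded deformation.
\end{lem}

\begin{proof}
The elements $a_i$ and $x_i^2$ lie in the maximal ideal of $S$, so $q$ lies in its square. As $G$ acts with determinant $1$, the ring $S$ is Gorenstein, and so is $R$. Since $\partial q/\partial a_i=x_i^2$, the ring $B$ is regular outside $V(x_1,\dots,x_4)$. This locus has codimension $3$, and $G$ acts freely on its complement. Hence $R$ satisfies $(\Reg_2)$, and $R\to B$ is \'etale in codimension $2$.

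The element $x_1$ is prime in $B$, and $B[1/x_1]$ is a localization of a polynomial ring. By Nagata's criterion $B$ is factorial. Taking norms shows that $2\Cl(R)=0$.
\end{proof}

Let $\mathcal E$ be the category of $G$-equivariant MCM $B$-modules. Below, $\Hom$, $\End$ and $\Ext$ without a subscript are taken equivariantly, and $\sHom$ refers to the stable category of $\mathcal E$. This stable category is the homotopy category of equivariant matrix factorizations of $q$, so it is $2$-periodic. We write $X^-$ for the twist of $X$ by the sign character. For $W\in\mathcal E$, the $R$-module $W^G$ is MCM. Moreover $\End_R(W^G)=\End(W)$, since both sides are reflexive and they agree in codimension $1$.

We use the familiar relation between quadrics and Clifford algebras; compare \cite{Dy}. Let $K$ be the exterior algebra over $P$ on $\xi_1,\dots,\xi_4$, with contractions $\partial_i$, and let $G$ change the signs of the $\xi_i$. The operator
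\[
\delta=\sum x_i(\partial_i+a_i\xi_i)
\]
is invariant and satisfies $\delta^2=q$. So $K$ is an equivariant matrix factorization. It is the Koszul factorization which represents $B/(x_1,\dots,x_4)$ in $\Dsg(B)$, up to shift. Let $N\in\mathcal E$ correspond to $K\oplus K^-[1]$.

\begin{lem}\label{clifford}
We have $\sHom(N,N[1])=0$. The ring $\Gamma=\sHom(N,N)$ has depth $4$ over $R$, and its completion has global dimension $4$.
\end{lem}

\begin{proof}
Put $e_i=\partial_i-a_i\xi_i$. Then $\delta e_i+e_i\delta=0$ and $\delta\xi_i+\xi_i\delta=x_i$. The monomials $\xi_Ie_J$, for $I,J\subset\{1,2,3,4\}$, form a $P$-basis of $\End_P(K)$. So the complex $\End_P(K)$ is a direct sum of Koszul complexes on $x_1,\dots,x_4$, one for each $J$. Its cohomology $C=C_0\oplus C_1$ is free over $P/(x_1,\dots,x_4)$ on the $e_J$, with relations
\[
e_i^2=-a_i,\qquad e_ie_j=-e_je_i\quad(i\neq j).
\]
The group $G$ acts trivially on the even part $C_0$, and by the sign character on the odd part $C_1$. Taking invariants, we find
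\[
\sHom(N,N[1])=0,\qquad \Gamma\cong\begin{pmatrix}C_0&C_1\\ C_1&C_0\end{pmatrix}\cong C*G .
\]
In particular $\Gamma$ has depth $4$. The completion of $C$ is the ring of power series in four anticommuting variables. It has global dimension $4$, and so has its skew group ring, as $2$ is invertible.
\end{proof}

\begin{prop}
Let $W=B\oplus B^-\oplus N$. Then $W^G$ gives an NCCR of $R$.
\end{prop}

\begin{proof}
We first show that $\End(W)$ is MCM. Since $N$ and its dual are MCM, only $\End(N)$ needs an argument. Apply $\Hom(-,N)$ to the $2$-periodic free resolution of $N$. This gives a $2$-periodic complex of MCM $R$-modules $L^0,L^1$, with even cohomology $\Gamma$ and no odd cohomology. Writing $D$ for the module of even boundaries, we obtain exact sequences
\[
0\to\End(N)\to L^0\to L^1\to D\to0,\qquad 0\to D\to\End(N)\to\Gamma\to0 .
\]
Put $z=\depth\End(N)$. The second sequence gives $\depth D\geq\min\{z,5\}$. The first then gives $z\geq\min\{7,z+2\}$. Hence $z=7$.

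To prove that $\End(W)$ has finite global dimension we may complete, so that idempotents split in the stable category. We resolve by approximations, as in \cite[Section 2]{Da1}. Any $\End(W)$-module has a second syzygy $\Hom(W,X)$, where $X$ is an equivariant $B$-module. There is an exact sequence
\[
0\to X_1\to W_0\to X\to0,\qquad W_0\in\add W,
\]
which stays exact under $\Hom(W,-)$. Thus $\Hom(W,X_1)$ is the next syzygy, and $\Ext^1(W,X_1)=0$ because $\Ext^1(W,W)=0$. After replacing $X$ by $X_1$ finitely many times, we may assume that $X\in\mathcal E$ and $\sHom(N,X[1])=0$. These two conditions pass to $X_1$. By $2$-periodicity, the sequence of $\Gamma$-modules
\[
0\to\sHom(N,X_1)\to\sHom(N,W_0)\to\sHom(N,X)\to0
\]
is then exact, and its middle term is projective. By Lemma \ref{clifford}, after four more steps we may assume that $\sHom(N,X)$ is projective.

Now there is a stable map $N_0\to X$, with $N_0\in\add N$, which becomes an isomorphism under $\sHom(N,-)$. Its cone $Y$ satisfies $\sHom(N,Y[i])=0$ for all $i$. As $N$ involves both $K$ and $K^-$, all morphisms in $\Dsg(B)$ from $B/(x_1,\dots,x_4)$ to shifts of $Y$ vanish. The residue field lies in the thick subcategory generated by this module, so $\Ext^i_B(k,Y)=0$ for $i\gg0$. Hence $Y$ is free over the Gorenstein ring $B$, and it is zero in the stable category. Therefore $X\in\add W$, and $\Hom(W,X)$ is projective. This shows that every finitely generated $\End(W)$-module has finite projective dimension. Applying this to the quotient by the radical bounds the global dimension.
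\end{proof}

This completes the proof of Theorem \ref{counter}.

\begin{rmk}
At the generic point of its singular locus, $R$ is the second Veronese subring of a three-dimensional quadric cone, which is not a complete intersection. So $R$ satisfies every hypothesis of Theorem \ref{main}(3) except the one on primes of height $3$.
\end{rmk}

\end{document}
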